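\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\title[Failure of the vanishing viscosity limit]
{Failure of the vanishing viscosity limit for incompressible flows through permeable walls}
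\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that injection and suction do not guarantee the vanishing viscosity limit for the incompressible Navier-Stokes equations. We consider a flat periodic channel whose walls prescribe the tangential velocity and obey Darcy's law; an outlet with prescribed pressure is a special case. For sufficiently oblique suction we construct smooth unforced solutions, with constant boundary data, whose initial values converge to a uniform flow, but which remain at a positive distance in the energy norm from the unique, global, smooth Euler solution. The limit also fails for fixed, smooth and compatible initial and boundary data, under forces that tend to zero with all their derivatives. The proof rests on travelling waves in the suction layer, which sustain a pressure jump of order one across a layer whose width is proportional to the viscosity.
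\end{abstract}

\maketitle

\section{Introduction}

This paper is about slightly viscous incompressible fluids that enter and leave a bounded region through permeable walls. We show that such flows may converge, as the viscosity vanishes, to something other than the Euler flow. This happens although the domain, the data and the Euler flow are smooth, and the fluid crosses the boundary transversally at every point.

One says that the \emph{vanishing viscosity limit} holds if solutions of the Navier-Stokes equations (NSE) converge to the solution of the Euler equations (EE) in $L^2$, uniformly in time. Following Kato \cite{Kato}, the initial data and the forces may depend on the viscosity, provided they converge in $L^2$ and $L^1L^2$ respectively. For smooth Euler flows along smooth impermeable no-slip walls, neither a general proof nor a counterexample is known; see \cite{Kelliher,MM}. Boundary layer expansions can be unstable \cite{Grenier,DG,GN}, but the discrepancies produced in those works tend to zero in $L^2$.

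Permeable walls are regarded as the favorable case. The boundary is then non-characteristic, and the layer at the outflow has width proportional to the viscosity. Convergence was studied by Alekseenko \cite{Alekseenko}, by Temam and Wang \cite{TW} in a channel, by Gie, Hamouda and Temam \cite{GHT} in curved domains, and by Lombardo and Sammartino \cite{LS} for a linearized problem. Mazzucato, Wang and Wei \cite{MWW} allowed general angles of injection and suction. Their theorem holds on a short time interval, during which the tangential mismatch at the outflow is small compared with the suction rate. A steady counterpart, for strong suction, is proved in \cite{MWWWW}. For large mismatch there are bounds on the dissipation and on the distance to the Euler flow \cite{DSW,YMMV}, but the bound on the distance does not vanish with the viscosity. In that regime the layer, which is the \emph{asymptotic suction profile}, is unstable according to numerical computations \cite{Hocking,DSW}. The question left open is whether suction still enforces the limit, or whether a layer of vanishing width can change the flow in the whole domain.

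The papers just cited prescribe the normal velocity at the wall. For a porous wall it is also natural to take the normal velocity proportional to the pressure difference across the wall, which is Darcy's law; see for instance \cite{JUPK}. At an outlet one often prescribes the pressure itself, together with the tangential velocity \cite{CMP,HRT}. We treat both situations through the condition $p-P_\pm=r_\pm\,u\cdot n$, where the resistances $r_\pm$ do not depend on the viscosity.

In this work we answer the question for such walls. For every resistance of the outlet and every suction rate, the limit fails for all sufficiently large tangential mismatches outside a countable set. Theorem \ref{t:main} gives unforced solutions with constant boundary data that converge to the wrong flow. Theorem \ref{t:smooth} shows that the failure does not come from ill-prepared data. There the initial and boundary data are fixed and compatible, and the force tends to zero in every $C^m$. The limit holds on an initial time interval, as in \cite{MWW}, and fails afterwards. Corollary \ref{c:dir} allows the full velocity to be prescribed at the inflow. To our knowledge, these are the first counterexamples in the energy norm for the incompressible equations with a smooth Euler solution, a fixed smooth domain, and boundary conditions independent of the viscosity.

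The mechanism is a failure of Prandtl's principle that the pressure is constant across a boundary layer. The mean pressure changes across the layer by the variance of the normal velocity on the wall. This variance is negligible in the usual expansion. We construct layers that carry a travelling wave, with wavelength proportional to the viscosity and amplitude independent of it. The energy of the wave vanishes in the limit, but the pressure jump does not, and it changes the flux through the channel. If the normal velocity is prescribed at the outflow, no such feedback occurs. We therefore do \emph{not} settle the Dirichlet problem of \cite{MWW} for large mismatch, nor the impermeable no-slip problem. Our results do show that a proof in the Dirichlet case must use more than the non-characteristic nature of the boundary.

Several ingredients have antecedents. It is known from computations that permeability destabilizes the suction profile \cite{TC}, and travelling waves over porous walls have been computed numerically; see \cite{WC}. Series solutions of the Orr-Sommerfeld equation for this profile are classical \cite{Baldwin}. For compressible flows, it is familiar that the layer determines the limiting boundary condition \cite{GMWZ}. Our bifurcation argument follows the scheme of Crandall and Rabinowitz \cite{CR}. What makes a proof by hand possible is a long-wave limit in which the dispersion relation is an explicit combination of Bessel functions.

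The paper is organized as follows. Section \ref{s:prelim} formulates the problem and states the results. Section \ref{s:linear} finds a neutral mode of the suction layer. Section \ref{s:waves} constructs the travelling layers and proves Theorem \ref{t:main}. Section \ref{s:higher} builds higher-order correctors and proves the remaining results.

We write $\epsilon$ for the viscosity, $\T=\R/2\pi\mathbb Z$, and $\|\cdot\|_2$ for the $L^2(\Omega)$ norm. The mean of $g$ in the periodic variable is $\av g$, and $\Pi g=g-\av g$. Constants $C$ do not depend on $\epsilon$. We fix a smooth cutoff $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,1]$.

\section{Formulation of the Problem and Preliminaries}\label{s:prelim}

\subsection{The vanishing viscosity limit with permeable walls}

Let $\Omega=\T\times(0,1)$, with coordinates $(x,y)$ and outward normal $n$. The fluid enters through $\Gamma_+=\{y=1\}$ and leaves through $\Gamma_-=\{y=0\}$. Fix $r_-\ge0$ and $r_+>0$, and set $r=r_-+r_+$. Given a wall speed $U(t)$ and a pressure difference $P(t)$, we consider
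\begin{equation}\label{NSE}
\begin{cases}
\partial_tu^\epsilon-\epsilon\Delta u^\epsilon+u^\epsilon\cdot\nabla u^\epsilon+\nabla p^\epsilon=f^\epsilon,\qquad \operatorname{div}u^\epsilon=0,\\
u^\epsilon_1=U,\quad p^\epsilon=r_-\,u^\epsilon\cdot n&\text{on }\Gamma_-,\\
u^\epsilon_1=0,\quad p^\epsilon=P+r_+\,u^\epsilon\cdot n&\text{on }\Gamma_+.
\end{cases}
\end{equation}
Since $\partial_yu_2^\epsilon=-\partial_xu_1^\epsilon=0$ on the walls, $-p^\epsilon$ is the full normal stress there. The value $r_-=0$ gives an outlet with prescribed pressure. Smooth solutions are determined by their initial values, by the usual energy estimate.

The Euler problem is obtained by dropping the tangential condition at the outflow:
\begin{equation}\label{EE}
\begin{cases}
\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0=0,\qquad \operatorname{div}u^0=0,\\
p^0=r_-\,u^0\cdot n&\text{on }\Gamma_-,\\
u^0_1=0,\quad p^0=P+r_+\,u^0\cdot n&\text{on }\Gamma_+.
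\end{cases}
\end{equation}
We take the uniform initial velocity $u_V=(0,-V)$, with $V>0$. Then \eqref{EE} has the global smooth solution
\begin{equation}\label{euler}
u^0=(0,-q(t)),\quad p^0=r_-q+\dot q\,y,\qquad\text{where}\quad \dot q+rq=P,\quad q(0)=V.
\end{equation}
In our examples $0<q<2r_+$. Proposition \ref{p:laminar} below shows that \eqref{euler} is then the only $C^1$ solution, and that it is the limit of the laminar viscous flows.

\begin{Theorem}\label{t:main}
Let $V>0$, $r_-\ge0$ and $r_+>V/2$. For every sufficiently large constant $U$ outside a countable set, there is $h_0>0$ with the following property. If $0<h<h_0$ and $P=rV+h$, then along a sequence $\epsilon\to0$ the problem \eqref{NSE} with $f^\epsilon=0$ has global smooth solutions such that
\begin{equation}\label{decay}
|u^\epsilon(t,x,y)-u_V|\le Ce^{-y/(C\epsilon)},\qquad \pm\,u^\epsilon\cdot n\le -V/2\quad\text{on }\Gamma_\pm .
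\end{equation}
In particular $\|u^\epsilon(0)-u^0(0)\|_2\le C\epsilon^{1/2}$, while for every $t>0$
\[
\lim_{\epsilon\to0}\|u^\epsilon(t)-u^0(t)\|_2=\sqrt{2\pi}\,\frac hr\,\bigl(1-e^{-rt}\bigr)>0.
\]
\end{Theorem}

\begin{Theorem}\label{t:smooth}
Let $V>0$, $r_-\ge0$ and $r_+>V/2$. There exist $T_*>0$, functions $U,P\in C_b^\infty([0,\infty))$ with $U=0$ and $P=rV$ near $t=0$, a sequence $\epsilon\to0$, and smooth forces with
\[
f^\epsilon\to0\quad\text{in }C_b^m([0,\infty)\times\overline\Omega)\quad\text{for every }m,
\]
such that the following holds. The problem \eqref{NSE} with $u^\epsilon(0)=u_V$ has a global smooth solution, and $u^\epsilon\to u_V$ in $L^\infty(0,\infty;L^2)$. The Euler solution \eqref{euler} satisfies $q(t)=V$ for $t\le T_*$ and $q(t)>V$ for $t>T_*$. Thus the vanishing viscosity limit holds on $[0,T_*]$ and fails at every later time.
\end{Theorem}

Only the condition at the outflow is responsible for the failure.

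\begin{Corollary}\label{c:dir}
Let $r_-\ge0$. Remove a small closed disc from $\Omega$, prescribe a strictly inflowing velocity on its boundary, and let both flat walls be outlets with prescribed tangential velocity, resistance $r_-$, and given exterior pressures. There are fixed smooth initial and boundary data, and forces converging in every $C_b^m$ to a fixed smooth force, with the following property. Along a sequence $\epsilon\to0$, the Navier-Stokes solutions converge in $L^\infty L^2$ to a smooth field that does not solve the corresponding Euler problem.
\end{Corollary}

The same examples, taken independent of the third variable, work in three dimensions. The scaling $u(t)=V\tilde u(Vt)$, $p(t)=V^2\tilde p(Vt)$ divides $\epsilon$, $U$ and $r_\pm$ by $V$. \emph{From now on we assume $V=1$, so that $r_+>\frac12$.}

\subsection{The laminar regime}

We first check that \eqref{EE} is the right limit problem.

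\begin{Proposition}\label{p:laminar}
Let $U,P$ be smooth, and let $0<q<2r_+$ on $[0,T]$. Then \eqref{euler} is the only $C^1$ solution of \eqref{EE} with initial value $u_V$. Moreover, let $u^\epsilon$ be classical solutions of \eqref{NSE} with $u^\epsilon(0)\to u_V$ in $L^2$ and $f^\epsilon\to0$ in $L^1L^2$. Then $u^\epsilon\to u^0$ in $L^\infty(0,T;L^2)$ in each of the following cases:
\begin{itemize}
\item[(a)] $u^\epsilon$ is a shear flow $(u_1^\epsilon(t,y),-q(t))$;
\item[(b)] $|U|\le q/2$, and $u^\epsilon\cdot n\ge q/4$ on $\Gamma_-$, $u^\epsilon\cdot n\ge-2r_+$ on $\Gamma_+$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $u$ be another Euler solution and $w=u-u^0$. Since $\nabla u^0=0$,
\[
\frac12\frac{d}{dt}\|w\|_2^2+\sum_\pm\int_{\Gamma_\pm}\Bigl(r_\pm w_2^2+\frac12(u\cdot n)|w|^2\Bigr)=0.
\]
Suppose $w(t_0)=0$. By continuity, $u\cdot n>0$ on $\Gamma_-$ and $u\cdot n>-2r_+$ on $\Gamma_+$ for a short time after $t_0$. As $w_1=0$ on $\Gamma_+$, the boundary terms are then nonnegative. Uniqueness follows.

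For the convergence we use the standard corrector $\varphi^0=U\chi(y)e^{-qy/\epsilon}$ of \cite{TW,MWW}, and set $w=u^\epsilon-u^0-\varphi^0e_1$. Then $w_1=0$ on both walls, and $(\partial_t-q\partial_y-\epsilon\partial_y^2)\varphi^0=O(\epsilon^{1/2})$ in $L^2$. Hence
\[
\frac12\frac{d}{dt}\|w\|_2^2+\epsilon\|\nabla w\|_2^2+\sum_\pm\int_{\Gamma_\pm}\Bigl(r_\pm+\frac{u^\epsilon\cdot n}2\Bigr)w_2^2
\le\Bigl|\int_\Omega \partial_y\varphi^0\,w_1w_2\Bigr|+\bigl(\|f^\epsilon\|_2+C\epsilon^{1/2}\bigr)\|w\|_2 .
\]
In case (a), $w_2=0$. In case (b) we use $\|w(\cdot,y)-w(\cdot,0)\|_{L^2(\T)}\le y^{1/2}\|\nabla w\|_2$ to bound the integral on the right by
\[
|U|\sqrt{\frac\epsilon q}\,\|\nabla w\|_2\|w_2\|_{L^2(\Gamma_-)}+\frac{|U|\epsilon}q\|\nabla w\|_2^2+C\|w\|_2^2
\le\epsilon\|\nabla w\|_2^2+\frac q8\|w_2\|_{L^2(\Gamma_-)}^2+C\|w\|_2^2 .
\]
Gr\"onwall's lemma concludes the proof in both cases.
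\end{proof}

Shear flows as in (a) exist for all $U$, since they solve a linear parabolic equation. So in each of our theorems there is a second family of solutions, with the same boundary data and the same limiting initial value and force, that does converge to $u^0$. Consequently, no modification of the boundary conditions in \eqref{EE} can single out the limit.

\subsection{The pressure jump}

Let $u^\epsilon$ solve \eqref{NSE} with $f^\epsilon=0$. The flux $q^\epsilon=-\av{u_2^\epsilon}$ does not depend on $y$, and the mean of the second momentum equation is $\partial_y\av{p^\epsilon+(u_2^\epsilon)^2}=\dot q^\epsilon$. Integrating in $y$ and using the wall laws, we find
\begin{equation}\label{flux}
\dot q^\epsilon+rq^\epsilon=P-\Var_-+\Var_+,\qquad \Var_\pm=\av{(\Pi u_2^\epsilon)^2}\big|_{\Gamma_\pm}.
\end{equation}
Comparing with \eqref{euler}, we see that the limit fails if $\Var_--\Var_+$ stays bounded below by a positive constant. The rest of the paper produces such solutions.

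\section{The Linearized Boundary Layer Equation}\label{s:linear}

Consider a perturbation of the suction profile $(Ue^{-y/\epsilon},-1)$ with stream function $\epsilon\phi(Y)e^{iK(x-ct)/\epsilon}$, where $Y=y/\epsilon$, $K>0$ and $c\in\R$. Set $\kappa=KU$ and $\zeta=\phi''-K^2\phi$. The linearized equations, derived in Subsection \ref{ss:eq} below, are
\begin{gather}
\cL\phi:=\zeta''+\zeta'+(iKc-K^2)\zeta-i\kappa e^{-Y}(\zeta-\phi)=0,\qquad Y>0,\label{OS}\\
\phi'=0,\qquad \phi'''+\phi''-i\kappa\phi+r_-K^2\phi=0\qquad\text{at }Y=0.\label{OSbc}
\end{gather}
Let $\phi$ be an exponentially decaying solution of \eqref{OS} with $\phi'(0)=0$. We integrate \eqref{OS} over $(0,\infty)$, using $\int\zeta=-K^2\int\phi$ and $\int e^{-Y}(\phi''-\phi)=-\phi(0)$. The result is
\begin{equation}\label{Bid}
(\phi'''+\phi''-i\kappa\phi+r_-K^2\phi)(0)=K^2\,\cB\phi,
\end{equation}
where, with $\lambda=1+r_-$,
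\[
\cB\phi=\lambda\phi(0)+(K-ic)K\int_0^\infty\phi\,dY+i\kappa\int_0^\infty e^{-Y}\phi\,dY .
\]
We treat $K,\kappa,c$ as independent parameters. The limit $U\to\infty$ then corresponds to $K\to0$ with $\kappa$ and $c$ fixed.

\subsection{The dispersion function}

We have
\[
\cL e^{-mY}=Q(m)e^{-mY}-i\kappa(m^2-K^2-1)e^{-(m+1)Y},\qquad Q(m)=(m^2-K^2)(m^2-m-K^2+iKc).
\]
The roots of $Q$ are $\pm K$, $s$ and $1-s$, where
\[
s=\tfrac12+\bigl(\tfrac14+K^2-iKc\bigr)^{1/2},\qquad \re s\ge\tfrac12+\bigl(\tfrac14+K^2\bigr)^{1/2}.
\]
Define
\[
\Psi_m=\sum_{j\ge0}A_je^{-(m+j)Y},\qquad A_0=1,\qquad A_j=i\kappa\,\frac{(m+j-1)^2-K^2-1}{Q(m+j)}\,A_{j-1},
\]
so that $\cL\Psi_m=Q(m)e^{-mY}$. We use only $m=s$ and $m=K+1$. The denominators do not vanish for $K\ge0$ and $c\in\R$, because
\[
Q(s+j)=j(2s+j-1)\bigl((s+j)^2-K^2\bigr),\qquad Q(K+j)=j(2K+j)\bigl(j(j-1)+K(2j-1+ic)\bigr).
\]
Moreover, the factor multiplying $A_{j-1}$ is $O(j^{-2})$, locally uniformly in the parameters. Hence $\Psi_s$ and $\Psi_{K+1}$ are analytic in $(K,\kappa,c)$ near $[0,\infty)\times\R^2$, with values in the space of functions whose derivatives up to order four are $O(e^{-Y/2})$.

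For $K>0$, the functions
\[
\phi_1=e^{-KY}-\frac{i\kappa}{K(2K+1)(1+ic)}\bigl(\Psi_{K+1}-\Psi_s\bigr),\qquad \phi_2=\Psi_s
\]
solve \eqref{OS}. They are independent, since $\re s>K$. They span the bounded solutions, since the coefficients of \eqref{OS} converge exponentially and the other two roots of $Q$ have negative real part. Set
\[
\Phi=\phi_1'(0)\phi_2-\phi_2'(0)\phi_1,\qquad D(K,\kappa,c)=\cB\Phi,\qquad D_0(K,\kappa,c)=\Phi(0).
\]
Then $\Phi'(0)=0$, and $D$, $D_0$ are the determinants of two boundary value problems. If $D\ne0$, then \eqref{OS}--\eqref{OSbc} has no nonzero bounded solution. If $D_0\ne0$, the same is true of \eqref{OS} with $\phi(0)=\phi'(0)=0$.

\begin{Lemma}\label{l:limit}
The functions $D$ and $D_0$ extend analytically to $K=0$, and
\[
D(0,\kappa,c)=G(i\kappa)-ic,\qquad D_0(0,\kappa,c)=J(i\kappa),
\]
where
\[
J(w)=\sum_{j\ge0}\frac{w^j}{(j!)^2},\qquad G(w)=\lambda J+\frac w2(J+J')=\sum_{j\ge0}\Bigl(\lambda+\frac{j(j+1)}2\Bigr)\frac{w^j}{(j!)^2}.
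\]
\end{Lemma}

\begin{proof}
At $K=0$ we have $s=K+1=1$, so $(\Psi_{K+1}-\Psi_s)/K$ is analytic there. So is $\cB e^{-KY}=\lambda+K-ic+i\kappa/(K+1)$. This gives the extension.

At $K=0$ we have $\phi_2=e^{-Y}$. Thus $\Phi-1$ decays with its derivatives, and
\[
D=\lambda\Phi(0)-ic+i\kappa\int_0^\infty e^{-Y}\Phi\,dY .
\]
Put $g=\Phi'+\Phi$. Equation \eqref{OS} becomes $g'''=i\kappa(e^{-Y}g)'$, so $g''=i\kappa e^{-Y}g$. The only solution tending to $1$ is $g=J(i\kappa e^{-Y})$. As $\Phi'(0)=0$, we get $\Phi(0)=J(i\kappa)$. Finally, termwise integration and an integration by parts give
\[
J'(i\kappa)=\int_0^\infty e^{-Y}g\,dY=-\Phi(0)+2\int_0^\infty e^{-Y}\Phi\,dY,
\]
and the formula for $D$ follows.
\end{proof}

\subsection{A nondegenerate neutral mode}

\begin{Lemma}\label{l:G}
The function $\kappa\mapsto\re G(i\kappa)$ has a simple zero $\kappa_0>0$. The function $\kappa\mapsto|G(i\kappa)|$ is strictly increasing on $(0,\infty)$, and $J(i\kappa)\ne0$ for real $\kappa$.
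\end{Lemma}

\begin{proof}
With $\tau=\kappa^2$,
\[
\re G(i\kappa)=\sum_{l\ge0}(-1)^lg_l\tau^l,\qquad g_l=\frac{\lambda+l(2l+1)}{((2l)!)^2}.
\]
For $l\ge1$ we have $(l+1)g_{l+1}/(lg_l)\le2\cdot\frac{10}3\cdot\frac1{144}<\frac1{20}$. For $0\le\tau\le8$, the $\tau$-derivative is therefore an alternating series with decreasing terms, and it is at most $-\frac35g_1=-\frac3{20}(\lambda+3)$. The function equals $\lambda>0$ at $\tau=0$, and it is at most $\lambda-\frac65(\lambda+3)<0$ at $\tau=8$. This gives $\kappa_0$.

Next, $J(w)=J_0(2\sqrt{-w})$, where $J_0$ is the Bessel function. Its classical product formula reads $J(w)=\prod_j(1+w/\alpha_j)$, with $\alpha_j>0$ and $\sum_j\alpha_j^{-1}=J'(0)=1$. So $|J(i\kappa)|$ is positive and strictly increasing for $\kappa>0$. Furthermore,
\[
\frac{G(i\kappa)}{J(i\kappa)}=\Bigl(\lambda+\frac12\sum_j\frac{\kappa^2}{\kappa^2+\alpha_j^2}\Bigr)+\frac i2\Bigl(\kappa+\sum_j\frac{\kappa\alpha_j}{\kappa^2+\alpha_j^2}\Bigr).
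\]
Both brackets are positive and nondecreasing. For the second, note that the $j$th summand has derivative at least $-1/\alpha_j$.
\end{proof}

Write $\cD(k,U,c)=D(k,kU,c)$.

\begin{Proposition}\label{p:neutral}
For every sufficiently large $U_*$ outside a countable set, there are $k_*\in(0,1)$ and $c_*\in\R$ such that:
\begin{itemize}
\item[(i)] $\cD(k_*,U_*,c_*)=0$ and $D_0(k_*,k_*U_*,c_*)\ne0$;
\item[(ii)] at $(k_*,U_*,c_*)$, the differentials of $\cD$ with respect to $(k,c)$ and with respect to $(U,c)$ are isomorphisms from $\R^2$ onto $\mathbb C$;
\item[(iii)] $\cD(nk_*,U_*,c_*)\ne0$ for every integer $n\ge2$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $c_0=\im G(i\kappa_0)$. The map $(\kappa,c)\mapsto G(i\kappa)-ic$ vanishes at $(\kappa_0,c_0)$, and its differential there is invertible because $\kappa_0$ is simple. By the implicit function theorem, the equation $D(\delta\kappa,\kappa,c)=0$ has an analytic solution $(\kappa(\delta),c(\delta))$ through $(\kappa_0,c_0)$, for $|\delta|<\delta_0$. For $\delta>0$ put $U_*=1/\delta$, $k_*=\delta\kappa(\delta)$ and $c_*=c(\delta)$.

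In the variable $\kappa=kU$, the two maps in (ii) are $D(\delta\kappa,\kappa,c)$ and $D(k_*,\kappa,c)$. As $\delta\to0$, both converge in $C^1$ to $G(i\kappa)-ic$. After decreasing $\delta_0$, we obtain $k_*<1$, (i) and (ii).

For each $n\ge2$, the function $\delta\mapsto D(n\delta\kappa(\delta),n\kappa(\delta),c(\delta))$ is analytic on $[0,\delta_0)$. Its value at $0$ is $G(in\kappa_0)-G(i\kappa_0)$, which is nonzero by Lemma \ref{l:G}. It therefore has at most countably many zeros. Removing these zeros for all $n$ gives (iii).
\end{proof}

We fix $(k_*,U_*,c_*)$ as in the proposition.

\section{Travelling Boundary Layers and Sobolev Estimates}\label{s:waves}

\subsection{The profile equations}\label{ss:eq}

For a large integer $N$, set
\[
\theta=N(x-ct),\qquad z=Ny,\qquad k=\epsilon N .
\]
A travelling wave $(u^\epsilon,p^\epsilon)=(v,\varpi)(\theta,z)$ solves the unforced equations if
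\[
\nabla\varpi=\cN(v):=k\Delta v-(v-ce_1)\cdot\nabla v,\qquad\operatorname{div}v=0\qquad\text{in }\T\times(0,N).
\]
We look for
\begin{equation}\label{ansatz}
v=\bigl(b(z)+a\varphi_z,\ -1-a\varphi_\theta\bigr),\qquad\av\varphi=0,
\end{equation}
with a small amplitude $a$. Define
\begin{align*}
E_0&=kb''+b'+a^2\av{\varphi_\theta\varphi_z}',\\
E_1&=k\Delta^2\varphi+\Delta\varphi_z-(b-c)\Delta\varphi_\theta+b''\varphi_\theta-a\Pi(\varphi_z\Delta\varphi_\theta-\varphi_\theta\Delta\varphi_z),\\
B_\pm&=k\varphi_{zzz}+\varphi_{zz}+b'\varphi_\theta\pm r_\pm\varphi_{\theta\theta}+a\Pi(\varphi_\theta\varphi_{zz}),
\end{align*}
where $B_-$ is evaluated at $z=0$ and $B_+$ at $z=N$. Direct substitution gives
\begin{equation}\label{id1}
\av{\cN_1}=E_0,\qquad \av{\cN_2}=-a^2\av{\varphi_\theta^2}',\qquad \Pi(\partial_z\cN_1-\partial_\theta\cN_2)=aE_1,
\end{equation}
and, on a wall where $\varphi_z=0$,
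\begin{equation}\label{id2}
\Pi\cN_1\mp r_\pm\partial_\theta v_2=aB_\pm .
\end{equation}
We will solve the system
\begin{equation}\label{system}
\begin{cases}
E_0=0,\quad E_1=0&\text{for }0<z<N,\\
b=U,\quad\varphi_z=0,\quad B_-=0,\quad\av{\varphi e^{-i\theta}}=1&\text{at }z=0,\\
b=0,\quad\varphi_z=0,\quad B_+=0&\text{at }z=N.
\end{cases}
\end{equation}
We also allow $N=\infty$, in which case the last line is omitted. The unknown is $\xi=(b,\varphi,\mu,c)$. Here either $\mu=k$ and $U=U_*$ is fixed, or $\mu=U$ and $k=k_*$ is fixed. We write \eqref{system} as $\cF_N(\xi,a)=0$.

Let $\cH^m$ be the space with norm $\|e^{z/2}g\|_{H^m}$, on $(0,N)$ or on $\T\times(0,N)$. Functions of $\theta$ are taken with zero mean. We place $\xi$ in $X^m=\cH^{m+3}\times\cH^{m+4}\times\R^2$. In the target space $Z^m$, we measure $E_0$ in $\cH^{m+1}$, $E_1$ in $\cH^m$, the traces of $\varphi_z$ in $H^{m+5/2}(\T)$, and $B_\pm$ in $H^{m+1/2}(\T)$. The remaining components are scalars. All data at $z=N$ carry the weight $e^{N/2}$. Then $\cF_N:X^m\times\R\to Z^m$ is a polynomial map, whose multilinear terms are bounded uniformly in $N\ge1$.

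Take $a=0$, $b=Ue^{-z/k}$ and $\varphi=\phi(z/k)e^{in\theta}$. Then $k^3E_1=e^{in\theta}\cL\phi$, and $k^2B_-$ is $e^{in\theta}$ times the left side of \eqref{Bid}, with $K=nk$ and $\kappa=nkU$. This is the derivation of \eqref{OS}--\eqref{OSbc}. For $(\mu,c)$ near $(\mu_*,c_*)$, define
\begin{equation}\label{family}
\xi^{\mu,c}=\Bigl(Ue^{-z/k},\ 2\re\frac{\Phi(z/k)e^{i\theta}}{D_0},\ \mu,\ c\Bigr),
\end{equation}
with $\Phi$ and $D_0$ taken at $(k,kU,c)$. This family is smooth in $X^0$. For $a=0$ and $N=\infty$ it satisfies all the equations in \eqref{system} except $B_-=0$. By \eqref{Bid},
\begin{equation}\label{defect}
B_-=2\re\bigl(e^{i\theta}\,\cD/D_0\bigr).
\end{equation}
Thus $\xi_*=\xi^{\mu_*,c_*}$ satisfies $\cF_\infty(\xi_*,0)=0$. Its components $b_*,\varphi_*$ are $O(e^{-z})$ with all their derivatives, so
\begin{equation}\label{approx}
\|\cF_N(\xi_*,0)\|_{Z^0}\le Ce^{-N/2}.
\end{equation}

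\subsection{Sobolev estimates}

\begin{Lemma}\label{l:inv}
For either choice of $\mu$, there is $N_0$ such that $\cA_N=D_\xi\cF_N(\xi_*,0):X^0\to Z^0$ is invertible for $N_0\le N\le\infty$, with inverse bounded uniformly in $N$.
\end{Lemma}

\begin{proof}
We expand in Fourier modes $e^{in\theta}$. The modes $0,\pm1$ are coupled with one another and with the variations of $(\mu,c)$. Every other mode decouples. In this proof $k=k_*$ and $c=c_*$.

\emph{Step 1: high modes.} Consider the model problem
\begin{equation}\label{model}
k\Delta^2\varphi=g,\qquad\varphi_z\text{ and }k\varphi_{zzz}\text{ prescribed on the walls},
\end{equation}
for functions of zero mean. It defines an isomorphism between the unweighted spaces, uniformly in $N\ge1$. Indeed, one lifts the boundary data, reflects evenly across the walls, and uses the Fourier transform. After conjugation by $e^{z/2}$, the operator $\cA_N$ differs from \eqref{model} by terms of lower order with bounded coefficients. On the modes $|n|>n_0$ these terms have norm $O(1/n_0)$. We fix $n_0$ large and invert by a Neumann series.

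\emph{Step 2: low modes, index.} The modes $0\le n\le n_0$ give a finite system of ordinary differential equations, whose coefficients converge exponentially as $z\to\infty$. The limiting equations have the solutions
\[
1,\ e^{-z/k}\quad(n=0),\qquad e^{nz},\ e^{(s-1)z/k},\ e^{-nz},\ e^{-sz/k}\quad(n\ge1),
\]
where $s$ is evaluated at $K=nk$. Since $k<1$ and $\re s>1$, half of these decay faster than $e^{-z/2}$, and the others do not decay. So the conjugated system has an exponential dichotomy on the half-line \cite{Coppel}. In particular, for $N=\infty$ the differential operators are onto, with kernels of dimension one for $n=0$ and two for $n\ge1$. These dimensions equal the numbers of boundary conditions. The two real parameters balance the complex normalization. Hence the low-mode operator has index zero for $N=\infty$. The same count gives index zero for finite $N$.

\emph{Step 3: the half-line.} We show that $\cA_\infty$ is injective. The modes $n\ge2$ of an element $\dot\xi$ of the kernel vanish by Proposition \ref{p:neutral}(iii). Subtract from $\dot\xi$ the derivative of the family \eqref{family} in the direction $(\dot\mu,\dot c)$. The mean part of the difference solves $kb''+b'=0$, decays, and vanishes at $z=0$, so it is zero. The first mode of the difference then solves \eqref{OS} with $\phi(0)=\phi'(0)=0$, so it is zero because $D_0\ne0$. Thus $\dot\xi$ is tangent to \eqref{family}. By \eqref{defect}, the derivative of $\cD$ in the direction $(\dot\mu,\dot c)$ vanishes. Proposition \ref{p:neutral}(ii) now gives $\dot\xi=0$.

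\emph{Step 4: the inflow wall.} We show that the limiting equations on $(-\infty,0)$, with the homogeneous inflow conditions at $z=0$, have no nonzero solution with $e^{z/2}\phi\in L^2$. For $n=0$ such a solution is a constant, hence zero. For $n\ge1$ it decays exponentially as $z\to-\infty$, and
\[
k(\partial_z^2-n^2)^2\phi+(\partial_z+inc)(\partial_z^2-n^2)\phi=0,\qquad \phi'(0)=0,\quad (k\phi'''+\phi''-r_+n^2\phi)(0)=0.
\]
Multiplying by $\overline\phi$, integrating and taking real parts, we obtain
\[
k\int_{-\infty}^0\bigl(|\phi''|^2+2n^2|\phi'|^2+n^4|\phi|^2\bigr)\,dz+\Bigl(r_+-\frac12\Bigr)n^2|\phi(0)|^2=0 .
\]
Since $r_+>\frac12$, we conclude that $\phi=0$.

\emph{Step 5: uniformity.} By Step 2, it remains to prove a uniform a priori estimate for the low modes. No solution of the limiting equations has the critical rate $e^{-z/2}$. The Fourier transform in $z$ therefore gives an estimate on the whole line in the weighted spaces. We apply it to a cutoff of $\dot\xi$ supported far enough from $z=0$ that the variable parts of the coefficients can be absorbed. Using also the equations near the two ends, we get, for some $L$ independent of $N$,
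\[
\|\dot\xi\|_{X^0}\le C\Bigl(\|\cA_N\dot\xi\|_{Z^0}+|\dot\mu|+|\dot c|+\|e^{z/2}(\dot b,\dot\varphi)\|_{L^2(\{z<L\}\cup\{z>N-L\})}\Bigr).
\]
Suppose that $N_j\to\infty$, $\|\dot\xi_j\|_{X^0}=1$ and $\cA_{N_j}\dot\xi_j\to0$. By this inequality and Rellich's theorem, one of two things happens along a subsequence. Either $\dot\xi_j$ converges weakly on bounded intervals to a nonzero element of $\ker\cA_\infty$, or $e^{N_j/2}(\dot b_j,\dot\varphi_j)(N_j+\cdot)$ converges weakly to a nonzero solution of the problem in Step 4. In the second case, the terms containing $b_*$ or $\varphi_*$ disappear because these functions are $O(e^{-z})$. Steps 3 and 4 exclude both alternatives.
\end{proof}

\begin{Proposition}\label{p:branch}
For either choice of $\mu$, there are $a_0>0$ and $N_0$ such that, for $|a|\le a_0$ and $N_0\le N\le\infty$, the system \eqref{system} has a solution $\xi_N(a)$ with
\[
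\|\xi_N(a)-\xi_*\|_{X^0}\le C\bigl(|a|+e^{-N/2}\bigr).
\]
For every $m$, the map $a\mapsto\xi_N(a)$ is smooth with values in $X^m$, and $D_\xi\cF_N(\xi_N(a),a):X^m\to Z^m$ is invertible.
\end{Proposition}

\begin{proof}
By Lemma \ref{l:inv} and \eqref{approx}, the map $\xi\mapsto\xi-\cA_N^{-1}\cF_N(\xi,a)$ is a contraction on a fixed small ball around $\xi_*$, when $a$ is small and $N$ is large. This gives all the assertions for $m=0$.

Apart from $kb''$ and the terms in \eqref{model}, every term of $\cF_N$ maps $X^m$ into $Z^{m+1}$. The problem \eqref{model} has the usual higher regularity, obtained by differentiating in $\theta$ and using the equation. By induction on $m$, we have $\xi_N(a)\in X^m$, and the inverse of the linearization maps $Z^m$ into $X^m$. The implicit function theorem in $X^m$ then gives smoothness in $a$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Take $U=U_*$ and $\mu=k$, and let $v$ be given by \eqref{ansatz} and $\xi_N(a)$. By the Sobolev embedding, $|v-u_V|\le Ce^{-z/2}$ and $|\varphi_\theta|\le Ce^{-z/2}$. We decrease $a_0$ so that $|a\varphi_\theta|\le\frac12$.

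By \eqref{id1}, the field $\cN(v)$ is curl-free and its first component has zero mean. So $\cN(v)=\nabla\varpi$ for a function $\varpi$ that is periodic in $\theta$. By \eqref{id2}, $\varpi\mp r_\pm v_2$ is constant on each wall. We normalize $\varpi$ so that this constant is zero at $z=0$, and we call $P_N(a)$ its value at $z=N$. We have thus obtained a smooth solution of \eqref{NSE} with $\epsilon=k/N$, $f^\epsilon=0$ and $P=P_N(a)$. Its flux is $q^\epsilon=1$, so \eqref{flux} gives
\[
P_N(a)-r=a^2\Bigl(\av{\varphi_\theta^2}\big|_{z=0}-\av{\varphi_\theta^2}\big|_{z=N}\Bigr)\ge a^2\bigl(2-Ce^{-N}\bigr).
\]
Here we used the normalization of the first Fourier mode in \eqref{system}.

For large $N$, the continuous function $P_N(a)-r$ vanishes at $a=0$ and is at least $a_0^2$ at $a=a_0$. Given $0<h<h_0\le a_0^2$, we can therefore choose $a=a_N$ with $P_N(a_N)=r+h$. The boundary data are now the same for all $N$. The corresponding value $k_N$ of $k$ lies in $[k_*/2,2k_*]$, if $a_0$ is small enough. Hence $\epsilon=k_N/N\to0$, and \eqref{decay} holds.

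The Euler solution \eqref{euler} has $q(t)=1+\frac hr(1-e^{-rt})$, which is less than $2r_+$ if $h_0$ is small. Since $\sup_t\|u^\epsilon(t)-u_V\|_2\le C\epsilon^{1/2}$, the theorem follows. \qed

\section{Higher-Order Boundary Layer Correctors}\label{s:higher}

To prove Theorem \ref{t:smooth}, we let the amplitude of the wave grow slowly from zero, while the wall speed follows the branch of Proposition \ref{p:branch}. We now take $k=k_*$ and $\mu=U$, and we use the half-line branch $\xi(a)=\xi_\infty(a)$, which satisfies $\xi(0)=\xi_*$. For a large integer $N$, set $\eta=1/N$ and $\epsilon=k_*\eta$.

\subsection{The data}

Let $a(t)=0$ for $t\le2$, and $a(t)=a_0e^{-1/(t-2)}$ for $t>2$. Put $\xi^0(t)=\xi(a(t))$. For $t\ge1$, let $U(t)$ be the $\mu$-component of $\xi^0(t)$; it equals $U_*$ on $[1,2]$. We extend $U$ smoothly to $[0,1]$, so that it vanishes near $0$. With $\varphi^0$ denoting the second component of $\xi^0$, set
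\[
h(t)=a(t)^2\av{(\varphi^0_\theta)^2}\big|_{z=0}\ge2a(t)^2,\qquad P(t)=r+h(t).
\]
These data do not depend on $\epsilon$. The Euler solution has
\[
q(t)=1+\int_0^te^{-r(t-\tau)}h(\tau)\,d\tau .
\]
So $q=1$ for $t\le T_*:=2$ and $q>1$ afterwards. For small $a_0$ we also have $q<2r_+$.

\subsection{The corrector equations}

Fix an integer $M\ge3$; constants may depend on $M$. We write $g=O_*(\eta^j)$ if, for every $\gamma>0$, all time derivatives of $g$ are $O(\eta^{j-\gamma})$, uniformly in $t$ and in each of the norms indexed by $m$.

For a time-dependent profile \eqref{ansatz}, with phase $\theta=N(x-\int_0^tc)$, the field $\cN(v)$ is replaced by $\widetilde\cN=\cN(v)-\eta\partial_tv$. In \eqref{id1}, $E_0$ is replaced by $E_0-\eta\partial_tb$, and $aE_1$ by $aE_1-\eta\partial_t(a\Delta\varphi)$. The formula for the mean of the second component and the identity \eqref{id2} are unchanged.

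Division by $a$ would produce the unbounded coefficient $\dot a/a$. We use instead
\[
\ell=\frac{\dot a}{a+\eta^M}.
\]
For every $l\ge1$ and $\gamma\in(0,1)$ we have $|a^{(l)}|\le C_{l,\gamma}a^{1-\gamma}$. Therefore
\begin{equation}\label{ell}
\ell=O_*(1),\qquad\dot a-a\ell=\eta^M\ell=O_*(\eta^M).
\end{equation}
For $t\ge1$, define
\[
\cR(\xi)=\cF_\infty(\xi,a(t))-\eta\,\mathcal T\xi,\qquad \mathcal T\xi=\bigl(\partial_tb,\ (\partial_t+\ell)\Delta\varphi,\ 0\bigr).
\]
The three entries of $\mathcal T\xi$ correspond to $E_0$, to $E_1$, and to the conditions at $z=0$. Let $\cA(t)=D_\xi\cF_\infty(\xi^0(t),a(t))$. By Proposition \ref{p:branch}, $\cA(t)^{-1}:Z^m\to X^m$ is bounded together with all its time derivatives. We define the correctors recursively by
\[
\xi^{j+1}=\xi^j+\sigma^j,\qquad \sigma^j=-\cA^{-1}\cR(\xi^j).
\]
Then $\cR(\xi^0)=-\eta\mathcal T\xi^0=O_*(\eta)$, and
\[
\cR(\xi^{j+1})=\bigl[\cF_\infty(\xi^j+\sigma^j,a)-\cF_\infty(\xi^j,a)-\cA\sigma^j\bigr]-\eta\mathcal T\sigma^j .
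\]
The bracket is a sum of bounded multilinear terms. Each contains one factor $\sigma^j$ and a further factor $\sigma^j$ or $\xi^j-\xi^0$. By induction,
\begin{equation}\label{iter}
\xi^j-\xi^0=O_*(\eta),\qquad\cR(\xi^j)=O_*(\eta^{j+1}).
\end{equation}
The conditions $b(0)=\mu$ and $\varphi_z|_{z=0}=0$ are linear in $\xi$, so every iterate satisfies them exactly. On $[1,2]$ every iterate equals $\xi_*$.

For $t\ge1$ we take $(b,\varphi,\widetilde U,c)=\xi^M$. For $t\le1$, where $a=0$, we take $\varphi=\varphi_*$, $\widetilde U=U$, $c=c_*$ and
\[
b=\sum_{j=0}^{M-1}\eta^jU^{(j)}(t)\,b_j(z).
\]
Here $b_0=e^{-z/k}$, and $b_j$ is the decaying solution of $kb_j''+b_j'=b_{j-1}$ with $b_j(0)=0$, which is a polynomial times $e^{-z/k}$. Then $E_0-\eta\partial_tb=-\eta^MU^{(M)}b_{M-1}$. The two definitions match smoothly at $t=1$.

Let $v$ be given by \eqref{ansatz}. By \eqref{ell} and \eqref{iter}, for all $t\ge0$,
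\begin{equation}\label{small}
\av{\widetilde\cN_1},\qquad\Pi(\partial_z\widetilde\cN_1-\partial_\theta\widetilde\cN_2),\qquad aB_-\qquad\text{are }O_*(\eta^M).
\end{equation}
Set $\tilde h=a^2\av{\varphi_\theta^2}|_{z=0}$, and define the pressure profile
\[
\varpi=r_-+\tilde h-a^2\av{\varphi_\theta^2}+\partial_\theta^{-1}\bigl(\Pi\widetilde\cN_1-e^{-z}aB_-\bigr),
\]
where $\partial_\theta^{-1}$ is the primitive of zero mean. By \eqref{id2}, $\varpi=-r_-v_2$ at $z=0$. By \eqref{id1} and \eqref{small},
\begin{equation}\label{res}
\nabla\varpi-\widetilde\cN=O_*(\eta^M).
\end{equation}
As $z\to\infty$, $\varpi$ tends exponentially to $\varpi_\infty=r_-+\tilde h$. Finally, \eqref{iter} shows that $d:=U-\widetilde U$ and $h-\tilde h$ are $O_*(\eta)$.

\subsection{Proof of Theorem \ref{t:smooth}}

We evaluate the profiles at $\theta=N\bigl(x-\int_0^t(c+d)\bigr)$ and $z=Ny$, and set
\begin{align*}
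u^\epsilon&=u_V+\chi(y)(b+d)e_1+(\partial_y,-\partial_x)\bigl(\eta\,\chi(y)\,a\varphi\bigr),\\
p^\epsilon&=\varpi_\infty+\chi(y)(\varpi-\varpi_\infty)+(h-\tilde h)y .
\end{align*}
The field $u^\epsilon$ is divergence-free, and it equals $u_V$ near $t=0$. On $\Gamma_-$ we have $u_1^\epsilon=\widetilde U+d=U$ and $p^\epsilon=r_-u^\epsilon\cdot n$. On $\Gamma_+$ we have $u^\epsilon=u_V$ and $p^\epsilon=r_-+h=P-r_+$. So the boundary conditions in \eqref{NSE} hold exactly. We define $f^\epsilon$ by the momentum equation.

For $y\le\frac18$ we have $u^\epsilon=v+de_1$, and
\[
f^\epsilon=N(\nabla\varpi-\widetilde\cN)+\dot d\,e_1+(h-\tilde h)e_2 .
\]
Each derivative in $(t,x,y)$ costs at most a factor $CN$ in the first term. By \eqref{res}, that term is $O(\eta^{1/2})$ in $C_b^{M-2}$. For $y\ge\frac18$ the profiles are exponentially small in $N$, with all their derivatives. Up to exponentially small terms,
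\[
f^\epsilon=(\chi\dot d-\chi'd-\epsilon\chi''d)\,e_1+(h-\tilde h)e_2
\]
in this region. Since $|v-u_V|\le Ce^{-z/2}$, we conclude that
\[
\|f^\epsilon\|_{C_b^{M-2}([0,\infty)\times\overline\Omega)}+\sup_{t\ge0}\|u^\epsilon(t)-u_V\|_2\le C_M\,\eta^{1/2}.
\]
The data $u_V$, $U$ and $P$ do not depend on $M$. We may therefore let $M=M(N)\to\infty$ so slowly that $C_{M(N)}\le N^{1/4}$ for large $N$. Then $f^\epsilon\to0$ in every $C_b^m$, and $u^\epsilon\to u_V$ in $L^\infty(0,\infty;L^2)$. \qed

\subsection{Proof of Corollary \ref{c:dir}}

Remove from $\Omega$ a small closed disc centered on $\{y=\frac12\}$. Choose a smooth divergence-free field $u_*$ that enters the fluid domain strictly along the boundary of the disc, equals $(0,-1)$ for $y\le\frac14$, and equals $(0,1)$ for $y\ge\frac34$. To obtain one, take the periodic potential flow of a source of strength $4\pi$ at the center, and cut off the stream functions of its differences from $(0,\pm1)$.

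We take $u_*$ as the initial velocity and as the boundary velocity on the disc. On $\{y=0\}$ we keep the conditions of \eqref{NSE}. On $\{y=1\}$ we impose $u_1=0$ and $p=h(t)+r_-u\cdot n$.

Let $(u^\epsilon,p^\epsilon,f^\epsilon)$ be as in the preceding proof, with any $r_+>\frac12$. Since $u^\epsilon=u_V$ for $y\ge\frac14$, the pair $(u^\epsilon-u_V+u_*,\,p^\epsilon)$ solves the NSE with these data and with the force $u_*\cdot\nabla u_*+f^\epsilon-\epsilon\Delta u_*$. The velocities converge to $u_*$, and the forces converge to $u_*\cdot\nabla u_*$.

If $u_*$ solved the Euler problem with this force, its pressure would be constant in space. The two outlet conditions would require this constant to equal both $r_-$ and $r_-+h(t)$. This is impossible for $t>T_*$. \qed

\end{document}
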